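# The $N=1$ Logarithmic Minimal Models $\mathcal{SW}(p,q)$: $C_2$-Cofiniteness and Irreducible Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vertex operator superalgebra $\mathcal{SW}(p,q)$, the logarithmic extension of an $N=1$ minimal model introduced by Adamović and Milas, is $C_2$-cofinite and irrational. We classify its irreducible modules: there are $pq+\lceil (p-1)(q-1)/4\rceil$ in the Neveu–Schwarz sector, and equally many in the Ramond sector. We also determine the untwisted Zhu algebra, and the minimal polynomial of the superconformal vector in the twisted one.

*Key words:* vertex operator superalgebras; $C_2$-cofiniteness; screening operators; Ramond sector

## 1. Introduction

A $C_2$-cofinite vertex algebra has finitely many irreducible modules, but its module category need not be semisimple. The standard examples are kernels of screening operators. Their $C_2$-cofiniteness is hard to verify, because a kernel comes with neither generators nor relations. For the logarithmic extensions $\mathcal W_{p,q}$ of the Virasoro minimal models [FGST], it was proved by Adamović and Milas when $q=2$ [AM4] and by Tsuchiya and Wood in general [TW].

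The supersymmetric counterpart $\mathcal{SW}(p,q)$ was introduced in [AM3]. Here $p>q$ are positive integers with $p-q$ even and $\gcd(p,\frac{p-q}2)=1$, and the central charge is $c=\frac32-\frac{3(p-q)^2}{pq}$. For $q=1$ one recovers the super triplet, which is treated in [AM1, AM2, AM5]. For $q\ge2$, that is, at the central charges of the $N=1$ minimal models, $C_2$-cofiniteness and the classification of modules have to our knowledge remained open. We settle both problems. From now on $q\geq 2$.

**Theorem 1.1.** *$\mathcal{SW}(p,q)$ is $C_2$-cofinite. It is strongly generated by the superconformal and conformal vectors, three odd vectors of weight $\frac12(2p-1)(2q-1)$, and their three superpartners.*

We label the Neveu–Schwarz (untwisted) sector by $\varepsilon=0$ and the Ramond (parity-twisted) sector by $\varepsilon=1$. For $m=0,1,2$ let
$$\mathcal K^\varepsilon_m=\{(r,s)\in\mathbb Z^2:\ mq\le r<(m+1)q,\ \ 1\le s\le p,\ \ rp\ge sq,\ \ r+s\equiv\varepsilon \bmod 2\}.$$

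**Theorem 1.2.** *Up to change of parity, the $\mathbb Z_2$-graded irreducible $\mathcal{SW}(p,q)$-modules in sector $\varepsilon$ are determined by their lowest weights. These weights are exactly*
$$\frac{(rp-sq)^2-(p-q)^2}{8pq}+\frac{\varepsilon}{16},\qquad (r,s)\in\mathcal K_0^\varepsilon\cup\mathcal K_1^\varepsilon\cup\mathcal K_2^\varepsilon .$$
*Each sector has $pq+\lceil (p-1)(q-1)/4\rceil$ such modules. A Ramond module of lowest weight $c/24$ exists if and only if $p$ and $q$ are even.*

**Theorem 1.3.** *The untwisted Zhu algebra of $\mathcal{SW}(p,q)$ is*
$$M_2(\mathbb C)^{\lfloor pq/2\rfloor}\times\big(\mathbb C[y]/y^3\big)^{\lceil (p-1)(q-1)/4\rceil}\times\big(\mathbb C[y]/y^2\big)^{\lceil pq/2\rceil-1}\times\mathbb C .$$
*In particular $\mathcal{SW}(p,q)$ is irrational, and it has modules on which $L_0$ has a Jordan block of size three.*

The main idea comes from [AM2]. There a twice-screened vector $Q^2e^{-2\alpha}$ vanishes in the twisted Zhu algebra. Its zero mode on twisted Fock modules, computed from a generating function for the twisted fermion, is a product of linear factors, and this restricts the possible lowest weights.

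For $q\ge2$ the screening $Q$ is zero on the algebra and $e^{-2\alpha}$ does not belong to it. We replace $Q$ by its $q$-th divided power, and the double residue of [AM2] by a $(3q-1)$-fold integral of a Pfaffian. Averaging over $PSL_2(\mathbb C)$ then shows that the resulting polynomial is the minimal one. This proves that all the modules exist, without constructing any of them.

Section 2 fixes notation, and Section 3 evaluates the integral. Section 4 decomposes $\mathcal{SW}(p,q)$ and constructs the group action. Theorem 1.1 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6.

## 2. Preliminaries

Let $U$ be an $N=1$ vertex operator superalgebra with superconformal vector $\tau$ and conformal vector $\omega$. Their modes $G_r,L_n$ generate an action of the Neveu–Schwarz algebra $\mathfrak{ns}$. Modules are assumed to be admissible. For homogeneous $u$ and $m\ge0$ put
$$u\circ_m v=\operatorname{Res}_y\frac{(1+y)^{\operatorname{wt}u}}{y^{m+2}}Y(u,y)v,\qquad u*v=\operatorname{Res}_y\frac{(1+y)^{\operatorname{wt}u}}{y}Y(u,y)v .$$
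If $\varepsilon=0$ and $u$ is odd, use the kernel $(1+y)^{\operatorname{wt}u-1/2}y^{-m-1}$ in $\circ_m$ instead, and put $u*v=0$.

Let $O_\varepsilon(U)$ be the span of all $u\circ_mv$. Then $A_\varepsilon(U)=U/O_\varepsilon(U)$ is the Zhu algebra of sector $\varepsilon$. Odd vectors vanish in $A_0(U)$. Every $A_\varepsilon(U)$-module is the top component of a $U$-module in sector $\varepsilon$, and this gives a bijection on irreducible objects, graded or not [KW, DZ, AM2]. From the definition,
$$u_{(j)}v=u\circ_mv\ \text{ for some } m,\quad\text{if } j\le-2 \text{ and } u_{(i)}v=0 \text{ for all } i>j. \tag{2.1}$$

For a singular vector $w$, let $\langle w\rangle$ be the $\mathfrak{ns}$-module it generates, and let $\widehat w=G_{-1/2}w$. Put $w^{[1]}=w$, and let $w^{[0]}$ be the even one of $w,\widehat w$.

**Lemma 2.1.** *The image of $\langle w\rangle$ is $\mathbb C[\omega]*[w^{[0]}]$ in $A_0(U)$, and $\mathbb C[\tau]*[w]*\mathbb C[\tau]$ in $A_1(U)$.*

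*Proof.* Use induction on the weight. Modulo $O_\varepsilon(U)$ and vectors of lower weight in $\langle w\rangle$, the operator $L_{-2}$ acts as $\omega*$ and $G_{-3/2}$ acts as $\tau*$. The other negative modes, except $G_{-1/2}$, act as zero. This reduces everything to $w$ and $\widehat w$. In $A_1(U)$ one also has $[\omega]=[\tau]^2+c/24$, and $[\widehat w]$ is the supercommutator of $[\tau]$ and $[w]$. ∎

### 2.1. Free fields

Let $J(z)$ be a free boson with Fock modules $M(1,\lambda)$, and let $F$ be the superalgebra of a free fermion $\phi(z)$. Thus $[J_m,J_n]=m\delta_{m+n,0}$ and $\{\phi_r,\phi_s\}=\delta_{r+s,0}$. Put $\mathcal F_\lambda=F\otimes M(1,\lambda)$, with top vector $e^\lambda$, and write $|v|$ for fermion parity. Let $\mathcal Y$ be the ordinary tensor product of the vertex operator of $F$ with the standard Heisenberg intertwining operators.

For $t>0$ set $\gamma=\sqrt t$ and
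$$\tau=\big(J_{-1}\phi_{-1/2}+(\gamma-\gamma^{-1})\phi_{-3/2}\big)\mathbf 1,\qquad \lambda_{r,s}=\frac{1-r}2\gamma-\frac{1-s}{2\gamma},\qquad S(z)=\phi(z)\mathcal Y(e^\gamma,z).$$
Then $e^\lambda$ has weight $\frac12\lambda(\lambda-\gamma+\gamma^{-1})$, and $G_{-1/2}e^\lambda=\lambda\phi_{-1/2}e^\lambda$.

For $v\in\mathcal F_\lambda$ let $\pi_0(v)\in\mathbb C[\mu]$ be the coefficient of $e^{\lambda+\mu}$ in $\mathcal Y(v,1)e^\mu$. Define $\pi_1(v)$ in the same way, with the fermion acting on the twisted $F$-module whose top vector has $\phi_0$-eigenvalue $1/\sqrt2$. Both maps replace each factor $J_{-n}$ of a monomial by $(-1)^{n-1}\mu$. On a subalgebra $U\subset\mathcal F_0$, $\pi_\varepsilon$ induces an algebra homomorphism $A_\varepsilon(U)\to\mathbb C[\mu]$.

Now let $t=p/q$ and $\alpha=\sqrt{pq}=q\gamma$. The space $\bigoplus_{k\in\mathbb Z}\mathcal F_{k\alpha}=F\otimes V_{\mathbb Z\alpha}$ is a simple vertex operator superalgebra, with
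$$Y(u,y)v=(-1)^{kpq|v|}\,\mathcal Y(u,y)v\qquad(u\in\mathcal F_{k\alpha}). \tag{2.2}$$
Its odd vectors are those of weight in $\frac12+\mathbb Z$. By definition, $\mathcal{SW}(p,q)$ is the subalgebra
$$V=\operatorname{Ker}Q\cap\operatorname{Ker}\widetilde Q,\qquad Q=\operatorname{Res}_zS(z),\quad \widetilde Q=\operatorname{Res}_z\phi(z)\mathcal Y(e^{-1/\gamma},z).$$
We write $V^k=V\cap\mathcal F_{k\alpha}$.

## 3. Singular vectors of the Neveu–Schwarz algebra and their zero modes

In this section $t>0$ is arbitrary. Put $\kappa=t-1$, $\zeta=e^{-\pi \mathrm i\kappa}$ and $\Delta=\prod_{i<j}(z_i-z_j)$. For $v\in\mathcal F_\lambda$ and a homogeneous covector $v'$, Wick's theorem gives
$$\langle v',S(z_1)\cdots S(z_a)v\rangle=\Delta^\kappa\prod_j z_j^{\gamma\lambda}\,g(z), \tag{3.1}$$
where $g$ is a symmetric Laurent polynomial. Moreover, $g/\Delta$ is a sum of Laurent polynomials multiplied by products of $(z_i-z_j)^{-1}$ over disjoint pairs.

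Put $z_j=\rho e^{\mathrm i\theta_j}$ with $|\theta_j|<\pi$. The branches coming from the region $|z_1|>\dots>|z_a|$ are
$$\arg z_j=\theta_j,\qquad \arg(z_i-z_j)=\tfrac12(\theta_i+\theta_j)+\tfrac\pi2\operatorname{sgn}(\theta_i-\theta_j). \tag{3.2}$$
Define $S^{(a)}_\rho v$, in the completion of $\mathcal F_{\lambda+a\gamma}$, by integrating (3.1) against $dz_1\cdots dz_a$ over $\theta_1>\dots>\theta_a$. Since the pairs above are disjoint, the integral converges absolutely and is analytic in $t>0$. The next lemma is of a standard kind; compare [TK, BMP, IK2].

**Lemma 3.1.** *Suppose $\gamma\lambda+\frac12(a-1)\kappa\in\mathbb Z$. Then $S^{(a)}=S^{(a)}_\rho$ is a weight-preserving map $\mathcal F_\lambda\to\mathcal F_{\lambda+a\gamma}$ independent of $\rho$. If $t>1$, it supercommutes with $\mathfrak{ns}$ and*
$$S^{(b)}_\rho S^{(a)}=\binom{a+b}{a}_{\!\zeta}S^{(a+b)}_\rho ,$$
*where the coefficient is the Gaussian binomial.*

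*Proof.* Let $d=\operatorname{wt}v'-\operatorname{wt}v$. By (3.2) and the hypothesis, the integrand is $\rho^d\prod_{i<j}|e^{\mathrm i\theta_i}-e^{\mathrm i\theta_j}|^\kappa\,d\theta$ times a symmetric Laurent polynomial in the $e^{\mathrm i\theta_j}$, homogeneous of degree $d$. The integral is therefore $1/a!$ times an integral over the torus, and vanishes unless $d=0$.

Next, $\{G_r,S(z)\}=\gamma^{-1}\partial_z\big(z^{r+1/2}\mathcal Y(e^\gamma,z)\big)$. The boundary terms at $z_i=z_{i+1}$ vanish. Those at $\theta_1=\pi$ and $\theta_a=-\pi$ carry the signs $1$ and $(-1)^a$. Their branches differ by $e^{\pi\mathrm i(a-1)t+2\pi\mathrm i\gamma\lambda}=(-1)^{a-1}$, so they cancel.

Finally, let $\rho'\uparrow\rho$ in $S^{(b)}_\rho S^{(a)}_{\rho'}$. The product of the two simplices splits into shuffles, and by (3.2) each inversion contributes a factor $\zeta$. ∎

**Proposition 3.2.** *Let $t>1$ and let $a\equiv b \pmod 2$ be positive integers. Then $w_{a,b}=S^{(a)}e^{\lambda_{a,-b}}$ is a nonzero singular vector of level $ab/2$ in $\mathcal F_{\lambda_{-a,-b}}$, and*
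$$\pi_\varepsilon\big(w_{a,b}^{[\varepsilon]}\big)=C_\varepsilon\prod_{\substack{1\le i\le a,\ 1\le j\le b\\ i+j\equiv\varepsilon\ (2)}}(\mu-\lambda_{i,j}),\qquad C_\varepsilon\ne0 .$$
*Here "even" refers to fermion parity.*

*Proof.* Put $\nu=\lambda_{a,-b}$ and $u=\gamma\mu$. Then
$$\beta:=\gamma\nu=-\tfrac12(a-1)\kappa-\tfrac12(a+b)<0.$$
So Lemma 3.1 applies, and $w=w_{a,b}$ has level $ab/2$ and is killed by the positive modes.

Let $v_0=\phi_{-1/2}e^\nu$ if $\varepsilon=0$ and $a$ is odd, and let $v_0=e^\nu$ otherwise. Then $w^{[\varepsilon]}$ equals $S^{(a)}v_0$ up to a nonzero factor. The latter vector is defined for all $t>0$.

*Step 1: an integral formula.* For $\rho<1$,
$$\pi_\varepsilon(S^{(a)}v_0)=\int\Delta^t\prod_jz_j^\beta(1+z_j)^u\ \Pi(z)\,dz. \tag{3.3}$$
Here $\Pi$ is the expectation of $\phi(1+z_1)\cdots\phi(1+z_a)$, with a further factor $\phi(1)$ when $v_0\ne e^\nu$. It is a Pfaffian. For $\varepsilon=0$ the contraction is $(z_i-z_j)^{-1}$. For $\varepsilon=1$ it is
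$$\frac1{2(z_i-z_j)}\left(\sqrt{\frac{1+z_i}{1+z_j}}+\sqrt{\frac{1+z_j}{1+z_i}}\right),$$
as in [AM2, Lemma 2.1], and an unpaired fermion contributes $(2+2z_i)^{-1/2}$. In all cases the integrand is $\Delta^\kappa\prod z_j^\beta(1+z_j)^{u-\varepsilon/2}$ times a symmetric Laurent polynomial. If $u>-\frac12$, dominated convergence allows us to take $\rho=1$.

*Step 2: the zeros.* We fold the contour, following Dotsenko and Fateev [DF]. Regard $t,\beta,u$ as independent. Let $I$ be the integral (3.3) with $\rho=1$. Let $I'$ be the ordered integral from $-1$ to $-\infty$ along the lower side of the cut $(-\infty,-1]$. Both converge absolutely, and are analytic, on the convex region
$$t>0,\qquad u>-\tfrac12,\qquad \beta+u+at<-\tfrac12. \tag{3.4}$$
Indeed, in each Wick term bound $|z_i-z_j|$ by $2|z_iz_j|$ when $i,j$ are not paired. What remains is a product of functions of one or two variables, each integrable under (3.4).

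Take first $t>1$, $u>1$ and $\beta\ll0$. The integrand is then continuous, vanishes on the diagonals and decays at infinity. So we may open the circle outwards onto the two sides of the cut. For a pair of variables, the limiting value of $\arg(z_i-z_j)$ is:

| | inner variable below | inner variable above |
|---|---|---|
| outer variable below | $-\pi$ | $0$ |
| outer variable above | $\pi$ | $2\pi$ |

Consider the variable of $i$-th smallest modulus. It is outer in $i-1$ pairs and inner in $a-i$ pairs. Moving it from below to above reverses its orientation and adds $2\pi$ to $\arg z$ and $\arg(1+z)$. Hence
$$I=I'\prod_{i=1}^a\big(1-e^{2\pi\mathrm i\vartheta_i}\big),\qquad \vartheta_i=\beta+u-\tfrac\varepsilon2+\tfrac12(a+i-2)\kappa .$$
By analyticity this holds throughout (3.4).

Restore the value of $\beta$. Then $\vartheta_i\in\mathbb Z$ when
$$u=\gamma\lambda_{i,j}=\tfrac12\big(j-1-(i-1)t\big),\qquad i+j\equiv\varepsilon .$$
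For small $t>0$, these values with $1\le i\le a$ and $1\le j\le b$ are distinct and satisfy (3.4). So they are zeros of $\pi_\varepsilon(S^{(a)}v_0)$. Their number is $\lceil ab/2\rceil$ for $\varepsilon=0$ and $\lfloor ab/2\rfloor$ for $\varepsilon=1$. This is the integer part of the level of $S^{(a)}v_0$, which bounds the degree in $\mu$. The product formula follows for small $t$, hence for all $t>0$ by analyticity, with a constant that could still vanish.

*Step 3: the constant.* Let $t>1$ and $\varepsilon=0$. If $a$ is odd, move $G_{-1/2}$ onto $e^\mu$. This shows that $\pi_0(\widehat w)$ is $\mu$ times the coefficient of the top vector in $\mathcal Y(w,1)\phi_{-1/2}e^\mu$. That coefficient is the integral (3.3) with the extra fermion placed at $z_0=-1$, that is, at $\theta_0=\pi$.

For either parity, take $\rho=1$ and $u=b$. The phases depending on the $\theta_j$ cancel, and the integrand is a nonzero constant times
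$$\prod_{1\le i<j\le a}|z_i-z_j|^t\ \prod_{j=1}^a|1+z_j|^b\ \operatorname{Pf}\left(\frac1{\sin\frac12(\theta_i-\theta_j)}\right)d\theta .$$

This real Pfaffian never vanishes on the simplex. To see this, shift the angles into $(-\pi,\pi)$ and put $y_i=\tan(\theta_i/2)$. It suffices to show that the antisymmetric matrix $K=((y_i-y_j)^{-1})_{i\neq j}$, of even size, is invertible. Its kernel has even dimension, so if the kernel is nonzero it contains a real $\xi\neq0$ with $\sum\xi_i=0$. Then
$$0=\xi^{T}[\operatorname{diag}(y),K]\,\xi=\Big(\sum\xi_i\Big)^2-\sum\xi_i^2<0,$$
a contradiction. The integral is therefore nonzero, and $C_0\ne0$.

Finally, $C_0$ is the coefficient in $w$ of the unique monomial with $\lfloor ab/2\rfloor$ bosonic factors. The same monomial gives $C_1=C_0$ for even $a$ and $C_1=C_0/\sqrt2$ for odd $a$. ∎

**Remark 3.3.** For $t=2m+1$, $(a,b)=(2,6m+2)$ and $\varepsilon=1$, this recovers [AM2, Proposition 6.1] up to its constant. The singular vector defining a minimal model was treated by Jack polynomials in [BMRW]. Related Pfaffian integrals occur in the physics literature [AZ].

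## 4. The Neveu–Schwarz module structure of $\mathcal{SW}(p,q)$

From now on $t=p/q>1$. Since $\gcd(q,\frac{p-q}2)=1$, the number $\zeta$ is a primitive $q$-th root of unity. For $n\ge0$ and $|k|\le n$ put
$$v_{n,k}=w_{(n+1+k)q-1,\ (n+1-k)p-1}=S^{((n+1+k)q-1)}e^{\gamma-(n+1)\alpha}\ \in\mathcal F_{k\alpha}.$$
This nonzero singular vector has weight $d_n=\frac12\big((n+1)p-1\big)\big((n+1)q-1\big)$. For $n\geq 1$,
$$d_{n+1}-d_n-d_1=\tfrac12\big((2n-1)pq+p+q-1\big)>6. \tag{4.1}$$

Let $L(x)$ be the irreducible $\mathfrak{ns}$-module of lowest weight $(x^2-(p-q)^2)/8pq$, and put
$$\mathsf A_n=L(2(n+1)pq-p-q),\qquad \mathsf B^\pm_n=L(2npq\pm(p-q)),\qquad \mathsf C_n=L(2npq+p+q).$$
Thus $\mathsf A_n$ has lowest weight $d_n$, and $\mathsf B_0=\mathsf B_0^\pm$ is the simple vacuum module. We quote two results of Iohara and Koga.

**Proposition 4.1** ([IK1, IK2]).

1. *Arrange these modules in rows $\{\mathsf B_0\},\{\mathsf A_0,\mathsf C_0\},\{\mathsf B_1^+,\mathsf B_1^-\},\{\mathsf A_1,\mathsf C_1\},\dots$. The Verma module over any one of them has as composition factors that module and all modules in later rows, each once. Its maximal submodule is generated by two singular vectors belonging to the next row.*
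2. *The Felder complex of screening operators*
$$\cdots\to\mathcal F_{(k-1)\alpha+\gamma}\to\mathcal F_{k\alpha}\xrightarrow{\,Q\,}\mathcal F_{k\alpha+\gamma}\to\mathcal F_{(k+1)\alpha}\to\cdots$$
*is exact except at $\mathcal F_0$, where its cohomology is $\mathsf B_0$. The same holds for $\widetilde Q$, with $\gamma,\alpha$ replaced by $-1/\gamma,-\alpha$.*

Let $\mathcal N=\langle\mathbf 1\rangle$ be the subalgebra generated by $\tau$, and let $U_n$ be the span of the $v_{n,k}$ with $|k|\le n$.

**Theorem 4.2.** *As an $\mathfrak{ns}$-module,*
$$V=\mathcal N\oplus\bigoplus_{n\ge1}U_n\otimes\mathsf A_n .$$
*The only nonzero proper submodule of $\mathcal N$ is $\langle v_{0,0}\rangle\cong\mathsf A_0$.*

*Proof.* A Fock module has the character, and hence the composition factors, of a Verma module. The top vector of $\mathcal F_{k\alpha}$ belongs to $\mathsf B_k^-$ for $k\ge0$ and to $\mathsf B^+_{|k|}$ for $k<0$. That of $\mathcal F_{k\alpha+\gamma}$ belongs to $\mathsf C_k$ and to $\mathsf A_{|k|-1}$ respectively. Alternating sums along the Felder complex give the composition factors of $\operatorname{Ker}Q\cap\mathcal F_{k\alpha}$:
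$$\sum_{n\ge k}(\mathsf A_n+\mathsf B_n^-)\quad(k>0),\qquad \delta_{k,0}\mathsf B_0+\sum_{n\ge|k|}(\mathsf A_n+\mathsf B^-_{n+1})\quad(k\le0).$$
For $\widetilde Q$, replace $k$ by $-k$ and $\mathsf B^-$ by $\mathsf B^+$.

Since $\mathcal F_{k\alpha}$ is multiplicity free, the factors of $V^k$ are the common ones. These are the $\mathsf A_n$ with $n\ge|k|$, together with $\mathsf B_0$ if $k=0$. Thus $\mathcal F_{k\alpha}/V^k$ has no factor $\mathsf A_n$, which forces $v_{n,k}\in V$. The module $\langle v_{n,k}\rangle$ is irreducible because $\mathsf B^\pm_{n+1}$ do not occur in $V$.

As $G_{-1/2}\mathbf 1=0$, the factors of $\mathcal N$ are $\mathsf B_0$ and possibly $\mathsf A_0$. The simple algebra $\mathsf B_0$ has finitely many irreducible modules [A], whereas $\mathcal N$ acts on every $\mathcal F_\mu$. So $\mathsf A_0$ occurs in $\mathcal N$, and all factors of $V$ are accounted for. ∎

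### 4.1. The action of $PSL_2(\mathbb C)$

For $\mathcal W_{p,q}$, derivations built from powers of screening operators appear in [AM4, TW, N]. We obtain ours from a residue theorem.

Let $\Sigma\subset\mathbb C$ be finite. Let $g(z_1,\dots,z_q)$ be a symmetric rational function with poles only at $z_i\in\Sigma$, and assume
$$\operatorname{Res}_{z_q=y}\ \prod_{i<q}(z_i-z_q)^\kappa\,g=0\qquad\text{for all }y\in\Sigma. \tag{4.2}$$
Let $C$ be a positively oriented Jordan curve avoiding $\Sigma$, smooth except possibly at a base point. Let $I(C)$ be the integral of $\Delta^\kappa g\,dz$ over the configurations in which $z_q,\dots,z_1$ follow the base point in this order.

We fix the branch by requiring all $\arg(z_i-z_j)$, $i<j$, to be close to a common value when the points cluster on $C$. Changing this value by $2\pi$ has no effect, since $\kappa q(q-1)$ is even. On circles this convention agrees with (3.2).

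**Lemma 4.3.** *$I(C)=\sum I(C_y)$, summed over the $y\in\Sigma$ inside $C$, where $C_y$ is any small circle around $y$ with any base point.*

*Proof.* Let $0<a<q$, and fix $q-a$ variables outside $C$ or at its base point. We claim that the ordered integral over the other $a$ variables is zero. Keep $a-1$ of them on $C$, and let the last run along a parallel curve just inside $C$. The result is zero by (4.2). Now push the parallel curve onto $C$. The last variable takes each of the $a$ possible positions in the ordering, and passing another variable multiplies the branch by $\zeta$. The limit is $1+\zeta+\dots+\zeta^{a-1}\neq0$ times the ordered integral, which proves the claim.

Next, apply Stokes' theorem to the closed form $\Delta^\kappa g\,dz$ along an isotopy of based curves. The faces $z_i=z_{i+1}$ contribute nothing because $\kappa>0$. The faces where $z_1$ or $z_q$ is the base point contribute nothing by the claim with $a=q-1$. So $I(C)$ is invariant under isotopy.

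Finally, deform $C$ to a bouquet of loops, each enclosing one point of $\Sigma$. By the claim, only the terms with all $q$ variables on the same loop survive. ∎

**Proposition 4.4.** *The formula $Dv=(-1)^{q|v|}S^{(q)}_\rho v$ defines a derivation of $V$ commuting with $\mathfrak{ns}$. It satisfies $Dv_{n,k}=\pm(n+k+1)v_{n,k+1}$ for $k<n$, and $Dv_{n,n}=0$.*

*Proof.* For $v\in V$, the function (3.1) with $a=q$ satisfies (4.2) with $\Sigma=\{0\}$, because $Qv=0$. Hence $S_\rho^{(q)}v$ is independent of $\rho$. By homogeneity it has the same weight as $v$.

Let $u\in V^k$ and $v\in V$. By Wick's theorem, the matrix coefficients of
$$S(z_1)\cdots S(z_q)\mathcal Y(u,y)v,\qquad \mathcal Y\big(S(z_1-y)\cdots S(z_q-y)u,y\big)v,$$
$$(-1)^{q(|u|+kp)}\,\mathcal Y(u,y)S(z_1)\cdots S(z_q)v$$
are $\Delta^\kappa$ times the expansions at $\infty$, $y$ and $0$ of one symmetric rational function. It satisfies (4.2) with $\Sigma=\{0,y\}$, since $Qu=Qv=0$. Lemma 4.3 gives
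$$S^{(q)}\mathcal Y(u,y)v=\mathcal Y(S^{(q)}u,y)v+(-1)^{q(|u|+kp)}\mathcal Y(u,y)S^{(q)}v .$$
For even $q$ this is the Leibniz rule. For odd $q$, (2.2) turns it into
$$S^{(q)}Y(u,y)v=(-1)^{|v|}Y(S^{(q)}u,y)v+(-1)^{|u|}Y(u,y)S^{(q)}v,$$
which is the Leibniz rule for $D$.

The lowest weight of $\mathcal F_\alpha$ is $\frac12(pq-p+q)\ge3$. So $D\tau=0$, and $D$ commutes with $\mathfrak{ns}$. The formula for $Dv_{n,k}$ follows from Lemma 3.1 and the identity $\binom{a+q}{a}_\zeta=\lfloor a/q\rfloor+1$. Also $Dv_{n,n}=0$, because all weights of $\mathcal F_{(n+1)\alpha}$ exceed $d_n$. By Theorem 4.2, $D$ preserves $V$. ∎

**Corollary 4.5.** *The group $\Gamma=PSL_2(\mathbb C)$ acts on $V$ by automorphisms. We have $V^\Gamma=\mathcal N$, and each $U_n$ is irreducible.*

*Proof.* As in the construction of [FT], the action of a Borel subalgebra suffices. Let $h$ be the derivation acting by $2k$ on $V^k$. By Theorem 4.2 and Proposition 4.4, $D$ and $h$ extend to a linear action of $\mathfrak{sl}_2$ which is trivial on $\mathcal N$ and irreducible on each $U_n$. Each product $u\otimes v\mapsto u_{(j)}v$, restricted to fixed conformal weights, is an element of a finite-dimensional $\mathfrak{sl}_2$-module. It is killed by $D$ and $h$, so it is invariant. ∎

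Put $V[0]=\mathcal N$ and $V[n]=U_n\otimes\mathsf A_n$ for $n\ge1$, with projections $\operatorname{pr}_n$. Let $\iota\in\Gamma$ represent the nontrivial element of the Weyl group. It exchanges $V^k$ and $V^{-k}$, and acts by $(-1)^n$ on $V^0\cap V[n]$. The Clebsch–Gordan rule gives two facts.

**(CG1)** Products of two vectors of $V^0\cap V[n]$ lie in $V[0]\oplus V[2]\oplus\dots\oplus V[2n]$.

**(CG2)** For $\xi\otimes l\in V[n]$ and $\xi'\otimes l'\in V[n']$,
$$\operatorname{pr}_m\big((\xi\otimes l)_{(j)}(\xi'\otimes l')\big)=B(\xi,\xi')\otimes l'' .$$
Here $B$ spans $\operatorname{Hom}_\Gamma(U_n\otimes U_{n'},U_m)$, and $l''$ does not depend on $\xi,\xi'$. If $n=n'$ and $m\in\{0,2n\}$, then $B(v_{n,0},v_{n,0})\ne0$.

## 5. $C_2$-cofiniteness of $\mathcal{SW}(p,q)$

Write $W^-,W^0,W^+$ for the odd vectors $v_{1,-1},v_{1,0},v_{1,1}$.

**Lemma 5.1.** *For $n\geq1$, the vectors $v_{n+1,-n-1}$ and $\widehat v_{n+1,-n-1}$ are sums of products $u_{(j)}v$ as in (2.1), with $u\in\langle W^-\rangle$ and $v\in\langle v_{n,-n}\rangle$. Consequently*
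$$V[n]\subset C_2(V)\cap O_0(V)\cap O_1(V)\qquad(n\ge2).$$

*Proof.* Since $F\otimes V_{\mathbb Z\alpha}$ is simple, $Y(W^-,y)v_{n,-n}\ne0$ [DL, Proposition 11.9]. Among the nonzero vectors $u_{(j)}v_{n,-n}$ with $u\in\{W^-,\widehat W^-\}$, choose one of lowest weight. Positive modes of $\mathfrak{ns}$ send it to combinations of such vectors of lower weight, so it is singular. It lies in
$$V^{-n-1}\cap\bigoplus_{m\le n+1}V[m]=\langle v_{n+1,-n-1}\rangle,$$
so it is a nonzero multiple of $v_{n+1,-n-1}$. By (4.1), $j\le-2$.

Applying $G_{-1/2}$ expresses $\widehat v_{n+1,-n-1}$ through two products with the same index $j$. In all these products a larger index gives zero, because $V^{-n-1}$ has no weights below $d_{n+1}$.

The three subspaces in the statement are $\Gamma$-stable, so they contain all $v_{n,k}$ and $\widehat v_{n,k}$ with $n\ge2$. For $O_\varepsilon(V)$, conclude by Lemma 2.1. For $C_2(V)$, use its stability under the negative modes of $\mathfrak{ns}$. ∎

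*Proof of Theorem 1.1.* By Lemma 5.1, $\mathcal P(V)=V/C_2(V)$ is spanned over $\mathbb C[\omega]$ by the classes of $X$ and $\tau_{(-1)}X$, where $X\in\{\mathbf 1,W^\pm,W^0,\widehat W^\pm,\widehat W^0\}$. This gives the strong generators. It remains to show that $\omega$ is nilpotent in $\mathcal P(V)$.

Let $d=d_1+\frac12$, so that $2d<d_2$ by (4.1). Then $\widehat W^-_{(-1)}\widehat W^-=0$, since it lies in $V^{-2}$. The nilradical of the even part of $\mathcal P(V)$ is $\Gamma$-stable, so it contains $\widehat W^0$ as well.

By (CG1) and $2d<d_2$, the vector $\widehat W^0_{(-1)}\widehat W^0$ lies in $\mathcal N$. Its class in $\mathcal P(\mathcal N)$ is therefore $C\omega^d$ for a scalar $C$. By Proposition 3.2, $\pi_0(\widehat W^0)$ has degree exactly $d$. So $\widehat W^0$ maps to a nonzero multiple of $J^d$ in $\mathcal P(\mathcal F_0)=\mathbb C[J]\otimes\Lambda[\phi]$. Hence $C\ne0$, and $\omega$ is nilpotent. ∎

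## 6. The untwisted and twisted $\mathcal{SW}(p,q)$-modules

Use the variable $x=p-q-2\alpha\mu$, so that $\mu=\lambda_{i,j}$ corresponds to $x=ip-jq$. Then
$$\pi_\varepsilon(\omega)=\frac{x^2-(p-q)^2}{8pq}+\frac\varepsilon{16},\qquad \pi_1(\tau)=-\frac{x}{\sqrt{8pq}} .$$
By Lemma 2.1, $\pi_\varepsilon$ identifies $A_\varepsilon(\mathcal N)$ with $R_\varepsilon$, where $R_0=\mathbb C[x^2]$ and $R_1=\mathbb C[x]$. Put
$$P_n^\varepsilon(x)=\prod_{\substack{0<i<(n+1)q,\ \ 0<j<(n+1)p\\ i+j\equiv\varepsilon\ (2)}}(x-ip+jq).$$
Clearly $P_n^\varepsilon$ divides $P^\varepsilon_{n+1}$. By Proposition 3.2, $\pi_\varepsilon(v_{n,0}^{[\varepsilon]})$ is a nonzero multiple of $P^\varepsilon_n$. Lemma 2.1, applied to $V^0$, gives
$$\pi_\varepsilon\big(\langle v_{n,0}\rangle\big)=R_\varepsilon P_n^\varepsilon. \tag{6.1}$$

The next theorem gives the minimal polynomials of $[\omega]$ in $A_0(V)$ and of $[\tau]$ in $A_1(V)$.

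**Theorem 6.1.** *$A_\varepsilon(V)^\Gamma\cong R_\varepsilon/(P_2^\varepsilon)$.*

*Proof.* We have $A_\varepsilon(V)^\Gamma=R_\varepsilon/\mathcal I$, where $\mathcal I=\pi_\varepsilon(\operatorname{pr}_0O_\varepsilon(V))$. Any $o\in O_\varepsilon(V^0)$ is killed by $\pi_\varepsilon$, so
$$\pi_\varepsilon(\operatorname{pr}_0o)=-\sum_{m\ge1}\pi_\varepsilon(\operatorname{pr}_mo). \tag{6.2}$$

By Lemma 5.1, $v_{2,-2}^{[\varepsilon]}$ is a sum of terms $(W^-\otimes l)\circ_j(W^-\otimes l')$. Replace $W^-$ by $W^0$ in both places, and call the result $o\in O_\varepsilon(V^0)$. By (CG1), $o\in V[0]\oplus V[2]$. By (CG2), $\operatorname{pr}_2o$ is a nonzero multiple of $v_{2,0}^{[\varepsilon]}$. So (6.2) gives $P_2^\varepsilon\in\mathcal I$.

Conversely, (CG2) shows that $\operatorname{pr}_0O_\varepsilon(V)$ is already spanned by the vectors $\operatorname{pr}_0(u\circ_jv)$ with $u,v\in V^0\cap V[n]$ and $n\geq0$. For $o=u\circ_jv$, the term $m=1$ in (6.2) vanishes by (CG1). All the other terms are divisible by $P_2^\varepsilon$, by (6.1). ∎

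**Lemma 6.2.** *The roots of $P_n^\varepsilon$ are symmetric under $x\mapsto-x$. For $n\le2$, its nonnegative roots are the distinct numbers $rp-sq$ with $(r,s)\in\mathcal K_m^\varepsilon$ and $m\le n$. Such a root has multiplicity $n+1-m$. Moreover*
$$|\mathcal K_0^\varepsilon|=\lceil (p-1)(q-1)/4\rceil,\qquad |\mathcal K_1^\varepsilon|+|\mathcal K_2^\varepsilon|=pq,\qquad |\mathcal K^0_2|=\lfloor pq/2\rfloor .$$

*Proof.* The symmetry comes from $(i,j)\mapsto((n+1)q-i,(n+1)p-j)$.

Either $p,q$ are odd and coprime, or $\gcd(p,q)=2$ and $(p+q)/2$ is odd. In both cases, two pairs with the same parity of $i+j$ give the same root exactly when they differ by a multiple of $(q,p)$. Each class has one representative $(r,s)$ with $1\le s\le p$. If $rp\ge sq$, the class meets the rectangle defining $P_n^\varepsilon$ in $\max(0,n+1-\lfloor r/q\rfloor)$ points.

The set $\mathcal K_0^\varepsilon$ represents the pairs of parity $\varepsilon$ with $0<r<q$ and $0<s<p$, modulo central symmetry. This symmetry has a fixed point only when $p,q$ are even, and that point has odd parity. This gives the first count, and the other two are immediate. ∎

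**Theorem 6.3.** *The irreducible $A_\varepsilon(V)$-modules, not assumed graded, correspond bijectively to the maximal ideals of $R_\varepsilon/(P_2^\varepsilon)$. The module $N_x$ at a root $x$ has dimension one if $P_1^\varepsilon(x)=0$, and dimension two otherwise.*

*Proof.* By Lemmas 2.1 and 5.1 and Theorem 6.1, $A=A_\varepsilon(V)$ is finite-dimensional, and its irreducible $\Gamma$-constituents have dimension one or three.

Let $N$ be an irreducible $A$-module. The connected group $\Gamma$ preserves the simple quotient $\operatorname{End}N$, and $\mathfrak{sl}_2$ acts on it by inner derivations. So $N$ is an $\mathfrak{sl}_2$-module. The restriction on the constituents of $N\otimes N^*$ forces $N$ to be a multiple of either the trivial or the two-dimensional representation.

The map $A^\Gamma\to\prod_N(\operatorname{End}N)^\Gamma$ is surjective and has nilpotent kernel. Since $A^\Gamma$ is commutative, each $N$ is irreducible over $\mathfrak{sl}_2$ and each factor is $\mathbb C$. This proves the bijection.

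Let $X=(W^0)^{[\varepsilon]}$. By (CG1) and (4.1), $X*X\in\mathcal N$. Applying $\pi_\varepsilon$ shows that $X*X$ acts on $N_x$ by a nonzero constant times $P_1^\varepsilon(x)^2$. If $\dim N_x=1$, then $V[1]$ acts by zero, so $P_1^\varepsilon(x)=0$.

If $\dim N_x=2$, then $V[1]$ maps onto the traceless matrices. Since $R_\varepsilon$ acts by scalars, Lemma 2.1 shows that $X$ acts nontrivially. It has $h$-weight zero, so it acts invertibly, and $P_1^\varepsilon(x)\ne0$. ∎

*Proof of Theorem 1.2.* For $\varepsilon=0$, the maximal ideals of $R_0/(P^0_2)$ correspond to the nonnegative roots of $P_2^0$.

For $\varepsilon=1$, the parity automorphism changes the sign of $\tau$, so it exchanges $N_x$ and $N_{-x}$. Up to parity, the graded irreducible modules are therefore $N_x\oplus N_{-x}$ for the roots $x>0$, together with $N_0$ if $0$ is a root.

Now apply Lemma 6.2. The Ramond weight $c/24$ corresponds to $x=0$. This requires $rp=sq$ with $r+s$ odd, which happens exactly when $p,q$ are even, at $(r,s)=(q/2,p/2)$. ∎

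*Proof of Theorem 1.3.* The algebra $A_0(V)$ is spanned over the central subalgebra $R_0/(P_2^0)$ by $1$, $[\widehat W^\pm]$ and $[\widehat W^0]$. It splits into blocks indexed by the roots $x_0\geq0$. A root coming from $\mathcal K^0_2$ is simple. Its block has dimension at most four and a two-dimensional irreducible module, so it is $M_2(\mathbb C)$.

Let $x_0$ be a root of $P_1=P_1^0$. We show that $[\widehat W^0]$, and hence $[\widehat W^\pm]$, vanishes in its block. Suppose not. Then every element of $R_0$ annihilating $[\widehat W^0]$ vanishes at $x_0$. By Lemma 2.1, the functional
$$\psi(v)=\big(\pi_0(\operatorname{pr}_1v)/P_1\big)(x_0),\qquad v\in V^0,$$
is zero on $V^0\cap O_0(V)$. For homogeneous $u\in\langle W^-\rangle$ and $v\in\langle W^+\rangle$, it follows that $(1+y)^{\lfloor\operatorname{wt}u\rfloor}\psi(Y(u,y)v)$ is a Laurent polynomial. So $\psi(Y(u,y)v)$ is rational in $y$.

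Put $\delta=x-x_0$, $\Phi_+=\pi_0(Y(u,y)v)$ and $\Phi_-=\pi_0(Y(\iota u,y)\iota v)$. Since $x_0$ and $p-q$ are even, Wick's theorem gives
$$\Phi_\pm=(1+y)^{\pm\delta/2}f_\pm,\qquad f_\pm\in\mathbb C(y)[\delta].$$
Moreover $\Phi_+-\Phi_-=2\pi_0(\operatorname{pr}_1Y(u,y)v)$ is divisible by $P_1$.

As $u,v,j$ vary, the vectors $\operatorname{pr}_0(u_{(j)}v)$ span a submodule of $\mathcal N$. By (CG2) it contains $\widehat W^0_{(-1)}\widehat W^0\neq0$, so it contains $\langle v_{0,0}\rangle$. By Lemma 6.2, $P_0^0$ has smaller order at $x_0$ than $P_1$. Using (6.1), we can therefore choose $u,v$ so that the order $e$ of $\Phi_+$ in $\delta$ is smaller than that of $P_1$.

Then $f_+$ and $f_-$ have the same leading term $\delta^ef(y)$, with $f\neq0$. The coefficient of $\delta^{e+1}$ in $\Phi_+-\Phi_-$ is $f(y)\log(1+y)$ plus a rational function. This is nonzero, so $P_1$ has order $e+1$, and the coefficient is a nonzero multiple of $\psi(Y(u,y)v)$. But it is not rational, a contradiction.

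The block at $x_0$ is thus the local factor of $R_0/(P_2^0)$. By Lemma 6.2 it has length three for $\mathcal K_0^0$ and length two for $\mathcal K_1^0$. The one exception is $(r,s)=(q,p)$, where $x_0=0$ and the length is one. On a block of length three, $[\omega]$ has a Jordan block of size three. ∎

## 7. Conclusion

In the Ramond sector we have determined the invariant subalgebra and the semisimple quotient of the Zhu algebra, but not the whole algebra. For odd $p,q$, Theorems 6.1 and 6.3 give
$$\dim A_1(\mathcal{SW}(p,q))\ \ge\ \tfrac12(3p-1)(3q-1)+3(pq+1).$$

**Conjecture 7.1.** *For odd $p,q$, equality holds.*

At $(p,q)=(2m+1,1)$ the right-hand side is $12m+8$, the value predicted for the super triplet in [AM2]. It would also be natural to compute the characters of the modules in Theorem 1.2 and their modular closure.
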